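# Sub-Gaussian local Fréchet regression without entropy or lower curvature bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Im and Kurisu bound the stochastic error of robust local Fréchet regression by $\sqrt{\sigma^2\log(1/\delta)/(nh^d)}$, where $\sigma^2$ is the total local variance. Under the same hypotheses, and with a different estimator, we replace $\sigma^2\log(1/\delta)$ by $\sigma^2+v^2\log(1/\delta)$, where $v^2$ is the largest directional variance. We also allow adversarial outliers and infinite variance, prove a lower bound that matches in all these parameters, and give adaptive and uniform versions. A special case is a sub-Gaussian estimator of the Fréchet mean in every separable Hadamard space. The proof uses a sequential replacement argument in place of empirical process theory.

## 1. Introduction

### Previous results

Let $(X_i,Y_i)_{i\le n}$ be i.i.d., with $X_i\in\mathbb R^d$ and $Y_i$ in a metric space satisfying a quadruple inequality and a variance inequality. Im and Kurisu [IK, Theorems 3.2 and 3.4] estimate the conditional Fréchet mean at a point by applying the selection rule of Hsu and Sabato [HS] to blockwise kernel estimates. With probability $1-\delta$, their error at bandwidth $h$ is at most a constant times

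$$
h^\beta+\sqrt{\frac{\sigma^2\log(1/\delta)}{nh^d}}. \tag{1}
$$

Here $\beta=2$ under second-order smoothness, and $\beta\le1$ under Hölder continuity in the Wasserstein distance $W_1$.

For Euclidean data, $\sigma^2$ corresponds to the trace of the covariance. Lugosi and Mendelson [LM] showed that, in mean estimation, $\log(1/\delta)$ need only multiply the largest eigenvalue. This is the *sub-Gaussian rate*. The lower bounds of [IK] use one-dimensional submodels, so they do not detect this distinction.

The best related results in metric spaces that I know of are these.

- Bartl, Lugosi, Oliveira and Rico [BLOR] obtain the sub-Gaussian rate for Fréchet means, with outliers. They need either a lower curvature bound and a positive "hugging" function, or a uniformly convex Banach space. This excludes branching spaces, such as trees and the Billera–Holmes–Vogtmann space of phylogenetic trees.
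- Yun and Park [YP] analyse median-of-means tournaments in Hadamard (complete CAT(0)) spaces under entropy conditions. Kim, Park and Bhattacharya [KPB] aggregate by Fréchet medians. Neither obtains the sub-Gaussian rate in general Hadamard spaces.
- Entropy-free bounds for empirical Fréchet means are due to Escande [Es], Brunel and Serres [BS], Schötz [Sch], and Boukhateb, Brunel and Stromme [BBS]. Schötz also treats local constant regression. These bounds hold in expectation, or give exponential concentration for bounded or light-tailed data.

### What is new

Under the hypotheses of [IK], and with up to $n_0$ observations replaced by an adversary, we improve (1) to

$$
h^\beta+\sqrt{\frac{\sigma^2+v^2\,(\log(1/\delta)+n_0)}{nh^d}}. \tag{2}
$$

We always have $v\lesssim\sigma$. Without outliers, the squared stochastic term therefore improves by a factor of order $\min\{\sigma^2/v^2,\log(1/\delta)\}$.

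Theorem 1 gives the underlying inequality, which needs only a moment of order $p>1$. To my knowledge it is new even for $p=2$ without covariates or outliers. Theorem 2 gives (2), its extension to $p<2$, and a matching minimax lower bound. Corollary 3 gives bandwidth selection and uniform bounds, both left open in [IK]. Section 5 shows that the estimator of [IK] does not satisfy (2).

The estimator is a localized minmax median-of-means estimator [LM, LL]. The contribution is its analysis, in particular Lemma 6 and Proposition 7.

## 2. Setting and results

### Geometry and moments

Let $(\mathcal Y,\rho)$ be a separable metric space with at least two points. Fix $p\in(1,2]$ and put $\alpha=1-1/p$. Let $\mathcal P_p$ be the set of Borel probability measures with finite $p$-th moment, and write $Qg=\int g\,dQ$. We assume that there are $\gamma,\kappa>0$ with the following properties.

**(QI)** For all $y,y',z,z'\in\mathcal Y$,

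$$
|\rho^2(y,z)-\rho^2(y,z')-\rho^2(y',z)+\rho^2(y',z')|\le2\gamma\,\rho(y,y')\rho(z,z').
$$

**(VI)** Every $Q\in\mathcal P_p$ has a Fréchet mean $b(Q)$ such that, for all $z\in\mathcal Y$,

$$
\int[\rho^2(y,z)-\rho^2(y,b(Q))]\,dQ(y)\ge\kappa\,\rho^2(z,b(Q)).
$$

For $p=2$ these are Conditions M4, M1(iv) and M2(iv) of [IK]. They hold for every $p$ in all the examples of that paper. In Hadamard spaces they hold with $\gamma=\kappa=1$ [St, Propositions 2.4, 4.3, 4.4], and we use these values there.

Fix a target $m\in\mathcal Y$ and write

$$
|z|=\rho(z,m),\qquad \ell_z(y)=\rho^2(y,m)-\rho^2(y,z),\qquad \phi_z=\frac{\ell_z}{2|z|}\quad(z\ne m).
$$

For $Y\sim P\in\mathcal P_p$, define the *strong moment*, the *weak moment* and the *bias* by

$$
\sigma(P)=\big\||Y|\big\|_{L^p},\qquad
v(P)=\sup_{z\ne m}\|\phi_z(Y)-P\phi_z\|_{L^p},\qquad
\Delta(P)=\sup_{z\ne m}(P\phi_z)_+ .
$$

By (QI), $\phi_z$ is $\gamma$-Lipschitz, so $v(P)\le2\gamma\sigma(P)$. If $m=b(P)$, then $\Delta(P)=0$.

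In a Hilbert space, $\phi_z(y)=\langle y-m,z-m\rangle/|z|-|z|/2$. Hence $\Delta(P)=\|\mathbb EY-m\|$, and for $p=2$ the number $v(P)^2$ is the largest eigenvalue of the covariance.

For a nonlinear example with $p=2$, take independent coordinates in an $\ell^2$-product of trees. Then $\phi_z=\sum_j(|z_j|/|z|)\phi_{z_j}$. So $v^2=\max_jv_j^2$, whereas $\sigma^2=\sum_j\sigma_j^2$.

In a Hadamard space we can use a smaller quantity. Let $\chi_z(y)=|y|\cos\angle_m(y,z)$, where $\angle_m$ is the Alexandrov angle and $\chi_z(m)=0$. Put

$$
v_{\tan}(P)=\sup_{z\ne m}\|\chi_z(Y)-P\chi_z\|_{L^p}.
$$

For $p=2$, this is the centred version of the local variance parameter of [BLOR].

### The estimator

Let $X$ take values in any measurable space, and let $U$ be a measurable window in that space. Fix an integer $k\ge1$. Split $\{1,\dots,n\}$ deterministically into $B=8k-1$ blocks whose sizes differ by at most one.

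Let $\mu_j$ be the empirical measure of those responses in block $j$ whose predictors lie in $U$. If there are none, let $\mu_j$ be a fixed Dirac mass. Define

$$
F_j(z)=\int\rho^2(y,z)\,d\mu_j(y),\qquad
D(z)=\sup_{z'\in\mathcal Y}\ \operatorname*{median}_{j\le B}\,[F_j(z)-F_j(z')].
$$

The estimator $\hat m$ is a minimizer of $D$. Lemma 5 shows that a measurable minimizer exists and can be taken to be a weighted Fréchet mean $b(\sum_jw_j\mu_j)$.

**Theorem 1.** *Assume (QI) and (VI). Let $\tau=\Pr(X\in U)$, and suppose that $n\tau\ge640k$ and that the law $P$ of $Y$ given $X\in U$ lies in $\mathcal P_p$. There is an event of probability at least $1-e^{-k}$ on which the following holds. After any replacement of at most $k$ of the pairs $(X_i,Y_i)$, the estimator computed from the resulting sample satisfies*

$$
\rho(\hat m,m)\le\frac1\kappa\left[5\Delta(P)+2^{16}\Big(v(P)+\frac{\gamma\sigma(P)}{\sqrt k}\Big)\Big(\frac{k}{n\tau}\Big)^{\alpha}\right].
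$$

*In a Hadamard space, $v(P)$ may be replaced by $v_{\tan}(P)\le v(P)$.*

In particular, take $\tau=1$, $m=b(P)$, $p=2$ and $k=\lceil\log(1/\delta)\rceil\le n/640$. In every separable Hadamard space, with probability at least $1-\delta$,

$$
\rho(\hat m,b(P))\le C\left(\frac{\sigma(P)}{\sqrt n}+v_{\tan}(P)\sqrt{\frac{\log(1/\delta)}n}\right),
$$

where $C$ is universal.

### Regression

Now let $X\in\mathbb R^d$, and fix conditional laws $P^x\in\mathcal P_p$ of $Y$ given $X=x$. Put $m_\oplus(x)=b(P^x)$. The target is $m=m_\oplus(x_0)$.

Let $U_h$ be the closed ball of radius $h$ about $x_0$. Let $P_h$ be the law of $Y$ given $X\in U_h$, and let $\hat m_h$ be the estimator with window $U_h$. For $\beta\in(0,2]$ and positive $f,h_0,L,\sigma,v$, let $\mathcal M$ be the class of models such that, for all $0<h\le h_0$,

$$
\Pr(X\in U_h)\ge fh^d,\qquad \sigma(P_h)\le\sigma,\qquad v(P_h)\le v,\qquad \Delta(P_h)\le Lh^\beta. \tag{3}
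$$

We assume $fh_0^d\le1$, since otherwise the class is empty. In Hadamard spaces, $v_{\tan}(P_h)$ may replace $v(P_h)$. Section 4.1 checks that the hypotheses of both upper-bound theorems of [IK] imply (3).

**Theorem 2.** *Assume (QI) and (VI), and let at most $n_0$ pairs be replaced adversarially. Below, $C$ depends only on $\gamma$ and $\kappa$.*

*(a) Let $k\ge\max\{\log(1/\delta),n_0\}$, $h\le h_0$ and $nfh^d\ge640k$. For every model in $\mathcal M$, with probability at least $1-\delta$,*

$$
\rho(\hat m_h,m)\le C\,[Lh^\beta+s_k(h)],\qquad
s_k(h):=\Big(v+\frac\sigma{\sqrt k}\Big)\Big(\frac k{nfh^d}\Big)^\alpha .
$$

*For (b) and (c), let $v\le\sigma$ and $\delta\le1/8$. Define $K$, $h_*$ and $\psi$ by*

$$
K=\max\Big\{\frac{\sigma^2}{v^2},\ \log\frac1\delta,\ n_0\Big\},\qquad
\psi=Lh_*^\beta=v\Big(\frac K{nfh_*^d}\Big)^\alpha ,
$$

*and suppose that $h_*\le h_0$ and $nfh_*^d\ge1280K$.*

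*(b) With $k=\lceil K\rceil$, every model in $\mathcal M$ satisfies $\rho(\hat m_{h_*},m)\le C\psi$ with probability at least $1-\delta$.*

*(c) Let $\mathcal Y$ be a separable Hilbert space of dimension at least $\lfloor\sigma^2/v^2\rfloor$. For every estimator, there are a model in $\mathcal M$ and an adversary such that the error is at least $\psi/12$ with probability greater than $\delta$.*

For $p=2$, part (a) with the smallest admissible $k$ is (2), and the minimax rate is

$$
\psi\asymp L^{d/(2\beta+d)}\left(\frac{\sigma^2+v^2\log(1/\delta)+v^2n_0}{nf}\right)^{\beta/(2\beta+d)} .
$$

The bandwidth can be chosen without knowing $\beta$ or $L$, by Lepski's method [Le]. Let

$$
\mathcal H=\{h=2^{-j}h_0:\ j=0,1,\dots,\ \ nfh^d\ge640k\}.
$$

With $C$ from Theorem 2(a), let $\hat h$ be the largest $h\in\mathcal H$ such that $\rho(\hat m_h,\hat m_{h'})\le4Cs_k(h')$ for all $h'\le h$ in $\mathcal H$.

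**Corollary 3.** *Assume (QI), (VI) and (3), and let $k\ge n_0$. Let $\bar h$ solve $L\bar h^\beta=s_k(\bar h)$. Suppose that $\mathcal H$ is nonempty and $\min\mathcal H\le\bar h\le h_0$. Put $C'=6\cdot2^{d/2}C$.*

*(a) With probability at least $1-e^{-k}\log_2n$, we have $\rho(\hat m_{\hat h},m)\le C'L\bar h^\beta$.*

*(b) Suppose that (3) holds with the same constants at every $x_0$ in a set $\mathcal K\subset[0,1]^d$. Suppose also that $\rho(m_\oplus(x),m_\oplus(x'))\le L_1\|x-x'\|^{\beta\wedge1}$ on $\mathcal K$. There is an estimator $\tilde m$, not depending on $\beta,L,L_1$, such that with probability at least $1-e^{-k}n^d\log_2n$,*

$$
\sup_{x\in\mathcal K}\rho(\tilde m(x),m_\oplus(x))\le C'L\bar h^\beta+L_1(\sqrt d/n)^{\beta\wedge1}.
$$

For $p=2$ and $n_0=0$, the adaptive uniform rate is thus $\big((\sigma^2+v^2\log(n/\delta))/n\big)^{\beta/(2\beta+d)}$. There is no logarithmic loss when $\sigma^2/v^2\ge\log(n/\delta)$.

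**Scope.** The constants are not optimized, and no efficient algorithm for $\hat m$ is claimed. The rule $\hat h$ uses the bounds $\sigma,v,f$. The results of [BLOR] are not all contained in ours. Their geometric assumptions differ, and they obtain better dependence on the number of outliers when moments above order two exist.

## 3. Proof of Theorem 1

The plan is to show that every set of $2k$ good blocks contains $k$ blocks on whose pooled data $m$ is nearly optimal. We find them by starting from $k$ copies of the population law and replacing these copies by blocks, one at a time.

### 3.1 Deterministic facts

For $Q\in\mathcal P_p$, put

$$
\Gamma(Q)=\sup_zQ\ell_z=Q\ell_{b(Q)},\qquad G(Q)=\sqrt{\kappa\,\Gamma(Q)}.
$$

Thus $\Gamma(Q)$ is the amount by which $m$ fails to minimize the Fréchet function of $Q$.

**Lemma 4.** *For $Q,Q'\in\mathcal P_p$ and $z\in\mathcal Y$,*

$$
Q\ell_z\le\Gamma(Q)-\kappa\rho^2(z,b(Q)),\qquad |b(Q)|\le G(Q)/\kappa,\qquad G(Q)\le2\Delta(Q), \tag{4}
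$$

$$
\rho(b(Q),b(Q'))\le(\gamma/\kappa)\,W_1(Q,Q'). \tag{5}
$$

*Proof.* The first inequality is (VI), and taking $z=m$ gives the second. The third follows from

$$
G(Q)^2=\kappa Q\ell_{b(Q)}\le2\kappa|b(Q)|\Delta(Q)\le2G(Q)\Delta(Q).
$$

For the standard bound (5), write $b=b(Q)$ and $b'=b(Q')$. By (QI), $\ell_b-\ell_{b'}$ is $2\gamma\rho(b,b')$-Lipschitz. Adding (VI) for $Q$ and for $Q'$ gives

$$
2\kappa\rho^2(b,b')\le(Q-Q')(\ell_b-\ell_{b'})\le2\gamma\rho(b,b')W_1(Q,Q').\qquad\square
$$

In particular, $b$ and $G$ are $W_1$-continuous. This gives the measurability of the random quantities used below.

**Lemma 5.** *For $w$ in the probability simplex of $\mathbb R^B$, let $b_w=b(\sum_jw_j\mu_j)$. The function $D$ attains its minimum over $\mathcal Y$ at some $b_w$, and $w$ can be chosen as a measurable function of the data.*

*Proof.* We first show that for each $z$ there is a $w$ with $F_j(b_w)\le F_j(z)$ for all $j$. Put $H_j=F_j-F_j(z)$ and

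$$
V(w)=\sum_jw_jH_j(b_w)=\min_{z'}\sum_jw_jH_j(z')\le0 .
$$

By (5), $b_w$ and $V(w)$ are continuous in $w$. Let $w$ maximize $V$. Fix $j$, and let $w^t=(1-t)w+te_j$ for $0<t<1$. Then

$$
V(w)\ge V(w^t)\ge(1-t)V(w)+tH_j(b_{w^t}).
$$

So $H_j(b_{w^t})\le V(w)\le0$. Letting $t\to0$ proves the claim.

The median is nondecreasing in each argument. Hence both the supremum defining $D$ and the minimization of $D$ may be restricted to points $b_w$. The map $w\mapsto D(b_w)$ is therefore continuous on a compact set and measurable in the data. It has a measurable minimizer by the measurable maximum theorem [AB, Theorem 18.19]. $\square$

### 3.2 One replacement

For the rest of Section 3, write $\sigma,v,\Delta$ for $\sigma(P),v(P),\Delta(P)$. In the next lemma, the strong moment enters only at second order in $t$.

**Lemma 6.** *Let $P,Q\in\mathcal P_p$, $t\in(0,1]$ and $\theta\in(0,1)$. Let $\mu$ be the empirical measure of $N$ independent draws $Y_1,\dots,Y_N$ from $P$. Put*

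$$
A=(1-t)Q+tP,\qquad \hat A=(1-t)Q+t\mu,\qquad \varepsilon=\theta^{-1/p}N^{-\alpha}.
$$

*With probability at least $1-3\theta$,*

$$
G(\hat A)^2\le\big(G(A)+2tv\varepsilon\big)^2+5t^2\gamma^2\sigma^2\varepsilon^2 .
$$

*Proof.* If $\sigma=0$, then $\mu=P$ almost surely. So assume $\sigma>0$.

*Truncation.* Let $R=\sigma(N/\theta)^{1/p}$. Put $Y_i'=Y_i$ if $|Y_i|\le R$, and $Y_i'=m$ otherwise. Define $P',\mu',A',\hat A'$ from the truncated variables, keeping $Q$ unchanged. Then

$$
\Pr(\mu\ne\mu')\le N\sigma^p/R^p=\theta. \tag{6}
$$

Moreover,

$$
W_1(P,P')\le\sigma^pR^{1-p}\le\sigma\varepsilon,\qquad
\mathbb E|Y_1'|^2\le\sigma^pR^{2-p}=\theta N\sigma^2\varepsilon^2 .
$$

The point $a=b(A')$ is deterministic. By (4) and (5),

$$
\kappa|a|\le G(A)+t\gamma\sigma\varepsilon. \tag{7}
$$

*The gain from reoptimizing.* Let $\hat a=b(\hat A')$ and $\xi=\hat A'(\ell_{\hat a}-\ell_a)\ge0$. Since $A'(\ell_{\hat a}-\ell_a)\le0$,

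$$
\xi\le t(\mu'-P')(\ell_{\hat a}-\ell_a).
$$

We bound $\mathbb E\xi$ by the replace-one argument of algorithmic stability [BE], as used for Fréchet means in [Es, Sch, IK]. Let $Y_0'\sim P'$ be independent of the sample. Let $\tilde a$ be $\hat a$ recomputed with $Y_0'$ in place of $Y_1'$. By (5), $\hat a$ and $\tilde a$ stay in a bounded set, so all expectations below are finite. Also by (5),

$$
\rho(\hat a,\tilde a)\le\frac{t\gamma}{\kappa N}\rho(Y_0',Y_1').
$$

Exchangeability gives

$$
\mathbb E\,\mu'\ell_{\hat a}=\mathbb E\,\ell_{\hat a}(Y_1')=\mathbb E\,\ell_{\tilde a}(Y_0'),\qquad
\mathbb E\,P'\ell_{\hat a}=\mathbb E\,\ell_{\hat a}(Y_0')=\mathbb E\,\ell_{\tilde a}(Y_1').
$$

Since $\mathbb E(\mu'-P')\ell_a=0$, (QI) yields

$$
\begin{aligned}
\mathbb E\xi&\le\frac t2\,\mathbb E\big[(\ell_{\hat a}-\ell_{\tilde a})(Y_1')-(\ell_{\hat a}-\ell_{\tilde a})(Y_0')\big]\\
&\le\frac{t^2\gamma^2}{\kappa N}\,\mathbb E\rho^2(Y_0',Y_1')
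\le\frac{4\theta t^2\gamma^2\sigma^2\varepsilon^2}\kappa .
\end{aligned}
$$

As $\xi\ge0$, Markov's inequality gives

$$
\Pr(\kappa\xi>4t^2\gamma^2\sigma^2\varepsilon^2)\le\theta. \tag{8}
$$

*The fluctuation at the fixed point $a$.* For independent centred real variables and $1\le p\le2$, the von Bahr–Esseen inequality [vBE] states that $\mathbb E|\sum_iZ_i|^p\le2\sum_i\mathbb E|Z_i|^p$. If $a\ne m$, it gives

$$
\mathbb E|(\mu-P)\phi_a|^p\le2v^pN^{1-p}=2\theta v^p\varepsilon^p.
$$

Therefore

$$
\Pr\big((\mu-P)\ell_a>4|a|v\varepsilon\big)\le\theta. \tag{9}
$$

This also holds when $a=m$, since then $\ell_a=0$.

*Conclusion.* Outside the events in (6), (8) and (9), we have $\hat A=\hat A'$ and

$$
\Gamma(\hat A)=\hat A\ell_a+\xi=A\ell_a+t(\mu-P)\ell_a+\xi\le\Gamma(A)+4t|a|v\varepsilon+\xi .
$$

Multiplying by $\kappa$ and using (7) gives

$$
G(\hat A)^2\le G(A)^2+4tv\varepsilon\,G(A)+t^2\varepsilon^2(4v\gamma\sigma+4\gamma^2\sigma^2).
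$$

The lemma follows from $4v\gamma\sigma\le4v^2+\gamma^2\sigma^2$. $\square$

### 3.3 Sequential replacement

**Proposition 7.** *Let $\theta\in(0,1)$ and $N>0$. Let $\mu_1,\dots,\mu_{2k}$ be empirical measures of independent i.i.d. samples from $P$, each of deterministic size at least $N$. Put $\varepsilon=\theta^{-1/p}N^{-\alpha}$. With probability at least $1-(12\theta)^k$, there is a set $M$ of $k$ indices such that $\mu_M=k^{-1}\sum_{j\in M}\mu_j$ satisfies*

$$
G(\mu_M)\le g:=2\Delta+\big(2v+\gamma\sigma\sqrt{5/k}\big)\varepsilon. \tag{10}
$$

*In a Hadamard space, $v$ may be replaced by $v_{\tan}(P)\le v$.*

*Proof.* For $\#M\le k$, define the probability measure

$$
A_M=\frac1k\sum_{j\in M}\mu_j+\Big(1-\frac{\#M}k\Big)P .
$$

Put $c_1=2v\varepsilon/k$ and $c_2=\sqrt5\,\gamma\sigma\varepsilon/k$. Start from $M=\varnothing$ and examine $j=1,\dots,2k$ in order, stopping once $\#M=k$. Add $j$ to $M$ if

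$$
G(A_{M\cup\{j\}})^2\le(G(A_M)+c_1)^2+c_2^2,
$$

and reject $j$ otherwise.

When $j$ is examined, we have $\#M<k$. Hence

$$
A_M=(1-\tfrac1k)Q+\tfrac1kP,\qquad A_{M\cup\{j\}}=(1-\tfrac1k)Q+\tfrac1k\mu_j,
$$

for a measure $Q\in\mathcal P_p$ determined by $\mu_1,\dots,\mu_{j-1}$. By Lemma 6 with $t=1/k$, the conditional probability of rejecting $j$ is at most $3\theta$.

If the procedure ends with $\#M<k$, then at least $k$ indices were rejected. This has probability at most $\binom{2k}k(3\theta)^k\le(12\theta)^k$.

Otherwise, let $x_i$ be the value of $G(A_M)$ when $\#M=i$. For $u\ge0$,

$$
(u+\sqrt i\,c_2)^2+c_2^2\le(u+\sqrt{i+1}\,c_2)^2.
$$

So $x_i\le x_0+ic_1+\sqrt i\,c_2$ by induction. By (4), $x_0=G(P)\le2\Delta$. At $i=k$ we have $A_M=\mu_M$, which gives (10).

*Hadamard spaces.* We pass to the tangent cone, a device also used in [BLOR, BBS]. The completed tangent cone $T$ at $m$ is a Hadamard space [BH, Theorem II.3.19]. By angle comparison, the logarithm map $\log:\mathcal Y\to T$ satisfies

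$$
\rho_T^2(\log y,\log z)=|y|^2+|z|^2-2|y||z|\cos\angle_m(y,z)\le\rho^2(y,z).
$$

The points $s\log z$, with $s>0$ and $z\ne m$, are dense in $T$. In particular, $T$ is separable.

Take the apex as the target in $T$, and mark quantities computed there by a superscript $T$. The map $\log$ preserves the distance to the target. Hence $\ell_z(y)\le\ell^T_{\log z}(\log y)$, and so

$$
G(Q)\le G^T(\log_\#Q)\qquad\text{for all }Q\in\mathcal P_p. \tag{11}
$$

For $u=s\log z$ we have $\phi_u^T(\log y)=\chi_z(y)-s|z|/2$. Away from the apex, $u\mapsto\phi_u^T(\log Y)$ is continuous in $L^p$. Therefore

$$
\sigma^T(\log_\#P)=\sigma,\qquad v^T(\log_\#P)=v_{\tan}(P),\qquad \Delta^T(\log_\#P)\le\sup_{z\ne m}(P\chi_z)_+ .
$$

Let $z_s$ be the point at distance $s$ from $m$ on the geodesic to $z$. The first variation formula [BH, Corollary II.3.6] gives $\phi_{z_s}(y)\to\chi_z(y)$ as $s\to0$. Since $|\phi_{z_s}(y)|\le|y|+s/2$, this convergence also holds in $L^p(P)$. It follows that $P\chi_z\le\Delta$ and $v_{\tan}(P)\le v$.

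Now apply the first part of the proof in $T$, and use (11). $\square$

### 3.4 Completion of the proof

Put $N=n\tau/(32k)\ge20$ and $\theta=2^{-13}$. We first define an event that depends only on the uncorrupted sample.

Call a block *sparse* if fewer than $N$ of its predictors lie in $U$. Each block has at least $n/(16k)$ indices, so its expected count is at least $2N$. By Chernoff's bound, it is sparse with probability at most $e^{-N/4}\le e^{-5}$. The probability that $k$ or more blocks are sparse is therefore at most

$$
\binom Bke^{-5k}\le(8e^{-4})^k\le0.15^k .
$$

Condition on the indicators $\mathbf 1\{X_i\in U\}$. The responses in the window are then i.i.d. with law $P$. Apply Proposition 7 to every set of $2k$ non-sparse blocks. The probability that its conclusion fails for some such set is at most

$$
\binom B{2k}(12\theta)^k\le(16e^2\cdot12\theta)^k\le0.18^k .
$$

Since $0.15^k+0.18^k\le e^{-k}$, the following both hold with probability at least $1-e^{-k}$:

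- fewer than $k$ blocks are sparse;
- every set of $2k$ non-sparse blocks contains a set $M$ of size $k$ with $G(\mu_M)\le g$.

Work on this event, and put $r=g/\kappa$. Replace at most $k$ pairs arbitrarily, and compute the $F_j$ from the resulting sample.

Fix any $z\in\mathcal Y$. At least $4k$ of the numbers $F_j(m)-F_j(z)$ are greater than or equal to their median. At least $2k$ of the corresponding blocks are neither altered nor sparse. Choose $M$ among them with $G(\mu_M)\le g$. Then $\Gamma(\mu_M)\le\kappa r^2$ and $|b(\mu_M)|\le r$. By (4),

$$
\operatorname*{median}_j\,[F_j(m)-F_j(z)]\le\mu_M\ell_z\le\kappa r^2-\kappa(|z|-r)_+^2. \tag{12}
$$

This holds for every $z$, so $D(m)\le\kappa r^2$. Because $B$ is odd, the median changes sign with its arguments. So (12) also gives $D(z)\ge\kappa(|z|-r)_+^2-\kappa r^2$.

From $D(\hat m)\le D(m)$ we conclude that $|\hat m|\le(1+\sqrt2)\,r$. Finally,

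$$
\varepsilon=2^{13/p+5\alpha}\big(k/(n\tau)\big)^\alpha\le2^{13}\big(k/(n\tau)\big)^\alpha.
$$

Substituting this in (10) proves Theorem 1. $\square$

## 4. Proofs for regression

### 4.1 The hypotheses of Im and Kurisu imply (3)

Take $p=2$. In [IK], the density of $X$ satisfies $f_X\ge f_X(x_0)/2$ on $U_{h_0}$. So we can take $f=V_df_X(x_0)/2$, where $V_d$ is the volume of the unit ball. Their Condition M3 states that $\mathbb E[\,|Y|^2\mid X=x]\le\sigma^2$ on $U_{h_0}$. It gives $\sigma(P_h)\le\sigma$, and hence $v(P_h)\le2\gamma\sigma$. It remains to bound the bias.

*Condition S2* states that $W_1(P^x,P^{x_0})\le L_W\|x-x_0\|^\beta$. Since $\phi_z$ is $\gamma$-Lipschitz and $P^{x_0}\phi_z\le0$, it gives $\Delta(P_h)\le\gamma L_Wh^\beta$.

*Condition S1* concerns the map $x\mapsto P^x\ell_z$ for $|z|\le\sigma/\sqrt\kappa$. It bounds the gradient at $x_0$, and the Hessian on the interior of $U_{h_0}$, by $L_S|z|$. It is used together with Condition D2, under which $f_X$ is $L_f$-Lipschitz on $U_{h_0}$ for some $L_f$. Symmetry of the ball then gives

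$$
\big\|\mathbb E[X-x_0\mid X\in U_h]\big\|\le2L_fh^2/f_X(x_0).
$$

By Taylor's formula and $P^{x_0}\ell_z\le0$, for $|z|\le\sigma/\sqrt\kappa$ we get

$$
P_h\ell_z\le2|z|Lh^2,\qquad L=L_S\big(L_f/f_X(x_0)+1/4\big).
$$

By (4), $\kappa|b(P_h)|^2\le\Gamma(P_h)\le\sigma^2$. So for $|z|>\sigma/\sqrt\kappa$,

$$
P_h\ell_z\le P_h\ell_{b(P_h)}\le2|b(P_h)|Lh^2\le2|z|Lh^2.
$$

Thus $\Delta(P_h)\le Lh^2$.

### 4.2 Proof of Theorem 2

Part (a) is Theorem 1 with $U=U_h$. For (b), we have $K\le k\le2K$ and $\sigma/\sqrt k\le v$. So (a) applies, and $s_k(h_*)\le2\sqrt2\,\psi$.

For (c) we use sparse responses, in the spirit of the Euclidean lower bounds for mean estimation in [CTBJ].

*Construction.* Let $X$ be uniform on the ball of radius $f^{-1/d}$ about $x_0$. Then $\Pr(X\in U_h)=fh^d$ for $h\le h_0$. Let $J$ be an integer with $1\le J\le\sigma^2/v^2$, and let $e_1,\dots,e_J$ be orthonormal. Put

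$$
\varphi(x)=\Big(1-\frac{\|x-x_0\|^2}{h_*^2}\Big)_+^3,\qquad q=\frac K{8nfh_*^d}\le1,\qquad R=\frac{v\sqrt J}{3q^{1/p}} .
$$

For each $\eta\in\{-1,1\}^J$, define a model as follows. Given $X=x$, with probability $q\varphi(x)$ let $Y=R\eta_Ie_I$, where $I$ is uniform on $\{1,\dots,J\}$. Otherwise let $Y=0$. Then

$$
m_\oplus(x)=\varphi(x)\,\frac a{\sqrt J}\sum_j\eta_je_j,\qquad a=\frac{vq^\alpha}3=\frac{8^{-\alpha}\psi}3 .
$$

*Membership in $\mathcal M$.* First, $\sigma(P_h)\le Rq^{1/p}+a\le\sigma$. Next, since $p\le2$,

$$
v(P_h)\le2Rq^{1/p}\sup_{\|u\|=1}\Big(\frac1J\sum_j|\langle u,e_j\rangle|^p\Big)^{1/p}\le\frac{2Rq^{1/p}}{\sqrt J}\le v .
$$

Finally, since $\beta\le2$,

$$
\Delta(P_h)\le a\min\{1,3(h/h_*)^2\}\le3a(h/h_*)^\beta\le Lh^\beta .
$$

*Unobserved signs.* Consider the predictors, the set of indices with nonzero response, and the labels $I$. Their joint law does not depend on $\eta$. The number $Z$ of nonzero responses is binomial, with $\mathbb EZ\le nqfh_*^d=K/8$.

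Suppose that $E$ is an event determined by these variables, on which at least $J/2$ of the signs do not affect the observed data. Flipping those signs leaves the data unchanged and moves the target by at least $\sqrt2\,a$. For one of the two sign vectors, the error is therefore at least $a/\sqrt2\ge\psi/12$. Averaging over $\eta$ shows that, for some $\eta$, such an error has probability at least $\Pr(E)/2$.

It remains to choose $J$ and $E$ with $\Pr(E)>2\delta$.

- If $K=\sigma^2/v^2$, take $J=\lfloor K\rfloor\ge K/2$ and $E=\{Z\le J/2\}$. Markov's inequality gives $\Pr(E)\ge1/2$.
- If $K=\log(1/\delta)$, take $J=1$ and $E=\{Z=0\}$. Since $K\le n$, we have $\Pr(E)\ge(1-K/(8n))^n\ge e^{-K/4}=\delta^{1/4}>2\delta$.
- If $K=n_0$, take $J=1$ and $E=\{Z\le n_0\}$. On $E$, the adversary sets every nonzero response to zero. Markov's inequality gives $\Pr(E)\ge7/8$.

This proves (c). $\square$

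### 4.3 Proof of Corollary 3

Since $fh_0^d\le1$, we have $\#\mathcal H\le\log_2n$. So the bound of Theorem 2(a) holds for all $h\in\mathcal H$ with probability at least $1-e^{-k}\log_2n$. Work on this event.

Choose $h\in\mathcal H$ with $\bar h/2<h\le\bar h$. Every $h'\le h$ in $\mathcal H$ satisfies $\rho(\hat m_{h'},m)\le2Cs_k(h')$. Since $s_k$ is decreasing, $h$ passes the test defining $\hat h$, so $\hat h\ge h$. Hence

$$
\rho(\hat m_{\hat h},m)\le\rho(\hat m_{\hat h},\hat m_h)+\rho(\hat m_h,m)\le6Cs_k(h)\le6\cdot2^{\alpha d}CL\bar h^\beta .
$$

This proves (a).

For (b), partition $[0,1]^d$ into $n^d$ cubes of side $1/n$. In each cube that meets $\mathcal K$, fix a point of $\mathcal K$, and use the estimate from (a) at that point throughout the cube. A union bound and the Hölder continuity of $m_\oplus$ finish the proof. $\square$

## 5. Why the earlier methods do not give these bounds

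**Selecting one block.** The stochastic term in (1) is sharp for the estimator of [IK].

Let $X$ be uniform on $U_1$, and let $Y\sim N(0,v^2I_J)$ be independent of $X$. Then $m=0$, the bias is zero, and $\sigma^2=Jv^2$. Use $B\le n/2$ blocks, a bandwidth $h\le1$, and a nonnegative kernel supported in the unit ball and positive on a fraction $c>0$ of it. Put $\nu=nh^d/B$, and assume that $\nu\ge(2/c)\log(8B)$ and $J\ge4\log(4B)$.

By Chernoff's bound, every block has between $1$ and $4\nu$ nonzero weights, except with probability at most $B(e^{-c\nu/2}+e^{-2\nu/3})\le1/4$. Given such a design, each block estimate has law $N(0,v^2\lambda I_J)$, where $\lambda\ge1/(4\nu)$ is the sum of its squared normalized weights.

A chi-squared variable with $J$ degrees of freedom is below $J/4$ with probability at most $e^{-J/4}\le1/(4B)$. Hence, with probability at least $1/2$, *every* block estimate has error at least

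$$
\frac\sigma4\sqrt{\frac B{nh^d}} .
$$

The estimator of [IK] returns one of these estimates and uses $B\asymp\log(1/\delta)$. So it does not satisfy the bound of Theorem 2(a) when $J$ and $\log(1/\delta)$ are both large.

**Uniform convergence.** The proofs in [LM, BLOR] bound an empirical process indexed by all directions at $m$. In a general Hadamard space, this process need not be of order $\sigma/\sqrt n$.

Take a metric graph with vertices $y_1,\dots,y_J$, where $J\ge2$, and a vertex $z_S$ for each nonempty $S\subset\{1,\dots,J\}$. Join $y_i$ to $z_S$ by an edge of length $\pi/2$ when $i\in S$. All cycles have length at least $2\pi$, so the graph is CAT(1) and its Euclidean cone is a Hadamard space [BH, Theorem II.3.14].

Let $P$ be uniform on the points $y_i$ at radius one. They are at mutual angle $\pi$, so $b(P)$ is the apex and $\sigma(P)=1$. Also $\chi_{z_S}(y_i)=-\mathbf 1\{i\notin S\}$. Let $\mu$ be the empirical measure of $n$ draws, and take $S$ to be the set of observed labels. This gives

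$$
\sup_z(\mu-P)\chi_z\ge1-n/J ,
$$

which is close to $1$ for large $J$. Lemma 6 avoids this supremum. It tests each new block in a single direction, fixed before that block is seen.
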